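\documentclass[11pt,a4paper,centertags]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,mathtools}
\usepackage[hypertexnames=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\Q{\mathrm{Q}}
\def\O{\mathrm{O}}
\def\SO{\mathrm{SO}}
\def\Spin{\mathrm{Spin}}
\def\String{\mathrm{String}}
\def\tmf{\mathrm{tmf}}
\def\Einfty{$\mathcal{E}_\infty$ }
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Id}{Id}

\title[Baker's theorem on \Einfty Thom spectra]
{A short proof of Baker's theorem on the homology of some \Einfty Thom spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

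\begin{abstract}
Skeleta of $B\SO$, $B\Spin$ and $B\String$ give rise to three \Einfty Thom
spectra $Mj_r$, $r=1,2,3$. Baker showed that $H_*(Mj_r;\F_2)$ is a comodule
algebra extended from $\A(r-1)_*$, and that it has
$\A_*\square_{\A(r-1)_*}\F_2$ as a retract.

We give one short proof for all three spectra, retaining Baker's explicit
invariant ideals. The only calculation is a single use of the Nishida
relations, which makes a sum of Dyer-Lashof operations telescope. The rest is
an inspection of indecomposables and a count of dimensions.
\end{abstract}

\maketitle

\section*{Introduction}

For $r=1,2,3$, the inclusion of the $(2^{r+1}-1)$-skeleton of
$B\O\langle2^r\rangle$ extends to an infinite loop map~$j_r$, whose Thom
spectrum $Mj_r$ is an \Einfty approximation to $H\Z$, $k\O$ or $\tmf$. The main
theorem of Baker's paper~\cite{Baker}, made up of its propositions~4.1
and~4.3--4.7, provides an explicit regular $\A(r-1)_*$-invariant ideal
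$I_r\lhd H_*(Mj_r)$, an isomorphism of comodule algebras over the dual Steenrod
algebra
\[
H_*(Mj_r)\cong\A_*\square_{\A(r-1)_*}H_*(Mj_r)/I_r,
\]
and a comodule algebra section of the orientation homomorphism
$H_*(Mj_r)\to\A_*\square_{\A(r-1)_*}\F_2$. Our purpose is to give a short proof
of all of this, with the same ideals; see Theorem~\ref{thm:main}.

The only earlier proof we know is the original one. There the three ideals are
studied separately, by computing coactions with the formulae
of~\cite{BakerPower} and the Dyer-Lashof action on the Milnor generators. The
induction is written out for $r=1$ and indicated for $r=2$, and the invariance
of $I_3$ is left to the reader. The isomorphism is then obtained from a
surjectivity argument, which rests on the theorem that $\A_*$ is an extended
$\A(r-1)_*$-comodule.

We simplify both steps. Invariance can be tested on the generators $\Sq^{2^a}$,
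and under these the relevant classes form a single chain, which we call a
ladder. Lemma~\ref{lem:ladder} lengthens any ladder by one step, so it supplies
the initial case and the inductive step for every~$r$ at once. For the
isomorphism we prove injectivity, which can be read off from polynomial
generators. Then only an upper bound on the size of the cotensor product is
needed, and left exactness provides it. No structure theorem for $\A_*$ over
$\A(r-1)_*$ is used, nor is any result of~\cite{Baker} or~\cite{BakerPower}.

The generators of the ideals, the comparison of Poincar\'e series, and the way
the section is deduced from the isomorphism are all taken from~\cite{Baker}.
The method of following the coaction by a projection and examining
indecomposables is classical, and we claim no novelty for it: see
Liulevicius~\cite{LiuNotes,LiuComod}, and the work of
Pengelley~\cite{PenMSO,PenMO8} and Kochman~\cite{Kochman} on the corresponding
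theorems for $M\SO$, $M\Spin$ and $M\String$. The summand
$\A^*/\!/\A(2)^*$ of $H^*(M\String)$ was found by Bahri and
Mahowald~\cite{BM}. The idea of determining Dyer-Lashof operations in $\A_*$
from the Nishida relations, used in Corollary~\ref{cor:Steinberger}, is
Steinberger's~\cite[chapter~III]{BMMS}. The standard results that we quote are
stated in Appendix~\ref{sec:standard}.

\tableofcontents

\noindent
\textbf{Conventions:}
Everything is localised at~$2$, and homology and cohomology have coefficients
in~$\F_2$. As in~\cite{Baker}, skeleta are taken in minimal CW models, so the
inclusion of a $d$-skeleton is a homology isomorphism in degrees at most~$d$.
Algebras are graded and commutative, and elements are homogeneous. For a left
$\A_*$-comodule with coaction $\psi x=\sum a'\otimes x'$ we put
$\Sq^k_*x=\sum\langle\Sq^k,a'\rangle x'$; in the homology of a spectrum this is
the dual of $\Sq^k$.

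\medskip
\noindent
\textbf{Notation:}
We write $\zeta_s$ for the conjugate Milnor generators of $\A_*$, with
$\zeta_0=1$. For a fixed $r\geq1$ we set
\[
C_r=\A_*\square_{\A(r-1)_*}\F_2=\F_2[c_s:s\geq1]\subseteq\A_*,
\qquad
c_s=
\begin{cases}
\zeta_s^{2^{r+1-s}}&\text{if $s\leq r$},\\
\zeta_s&\text{if $s>r$}.
\end{cases}
\]
A connected $\A_*$-comodule algebra $R$ with augmentation $\varepsilon$ has a
homomorphism of comodule algebras
\[
\rho=(\Id\otimes\varepsilon)\psi\colon R\to\A_*.
\]
A comodule map into $\A_*$ is determined by its composite with the counit, so
$\rho$ is the only comodule map $R\to\A_*$ that sends $1$ to~$1$.

\section{Ladders built with the operations $\Sq^{2^a}$}\label{sec:ladders}

Let $E$ be a connective \Einfty ring spectrum, and let $s\geq1$ and
$1\leq n\leq\infty$. An \emph{$n$-ladder of length~$s$} in $H_*(E)$ is a
sequence $(y_0,\ldots,y_s)$ with $|y_i|=2^s-2^i$ and $y_s=1$, such that for
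$0\leq a<n$,
\[
\Sq^{2^a}_*y_i=
\begin{cases}
y_{i+1}&\text{if $a=i<s$},\\
0&\text{otherwise}.
\end{cases}
\]
Thus an $\infty$-ladder has the shape
\[
y_0\xmapsto{\;\Sq^1_*\;}y_1\xmapsto{\;\Sq^2_*\;}y_2\xmapsto{\;\Sq^4_*\;}
\cdots\xmapsto{\;\Sq^{2^{s-1}}_*\;}1.
\]

The basic example is the \emph{standard ladder} $y_i=\zeta_{s-i}^{2^i}$ in
$\A_*=H_*(H\F_2)$. By (A1) its coaction is
\begin{equation}\label{eq:standard}
\psi y_i=\sum_{i\leq j\leq s}\zeta_{j-i}^{2^i}\otimes y_j.
\end{equation}
Any sequence with these degrees and this coaction, ending in~$1$, is an
$\infty$-ladder. Indeed, $\zeta_{j-i}^{2^i}$ has degree $2^j-2^i$, which is a
power of~$2$ only for $j=i+1$, and $\langle\Sq^{2^i},\zeta_1^{2^i}\rangle=1$.

\begin{lem}\label{lem:ladder}
Let $(y_0,\ldots,y_s)$ be an $n$-ladder, let $\min(n,s)\leq m\leq s$, and put
\[
w=\sum_{0\leq i<m}\Q^{2^s+2^i-1}y_i.
\]
Then $(w,y_0^2,\ldots,y_s^2)$ is an $n$-ladder. If $y_1,\ldots,y_s$ are
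squares, then $w=\Q^{2^s}y_0$.
\end{lem}
\begin{proof}
The Cartan formulae give $\Q^p(y^2)=0$ for odd~$p$, which proves the last
statement. They also give $\Sq^1_*(y^2)=0$ and
$\Sq^{2k}_*(y^2)=(\Sq^k_*y)^2$, so the entries $y_i^2$ behave as required. It
remains to show that $\Sq^1_*w=y_0^2$ and that $\Sq^{2^a}_*w=0$ for $0<a<n$. As
$|w|=2^{s+1}-1$, we may assume $a\leq s$.

We claim that for $0\leq i<s$, $0\leq a\leq s$ and $a<n$,
\begin{equation}\label{eq:key}
\Sq^{2^a}_*\Q^{2^s+2^i-1}y_i=
\begin{cases}
\Q^{2^s-1}y_a&\text{if $i=a-1$ or $i=a$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
The Nishida relation~\eqref{eq:Nishida} expands the left hand side in terms of
the $\Sq^k_*y_i$ with $2k\leq2^a$. Such a $\Sq^k$ is a polynomial in the
$\Sq^{2^b}$ with $b<a$, so $\Sq^k_*$ preserves the span of the ladder. Hence
only the values $k=2^j-2^i$ with $i\leq j\leq s$ can contribute, and the term
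for~$j$ is
\[
\binom{2^s+2^i-1-2^a}{(2^a-2^j)+(2^{i+1}-2^j)}\,
\Q^{2^s+2^j-1-2^a}\bigl(\Sq^{2^j-2^i}_*y_i\bigr).
\]
The class in parentheses has degree $2^s-2^j$, so instability kills this term
unless $a\leq j$. Assume then that $a\leq j$.
\begin{itemize}
\item
If $j>i$, the lower entry of the binomial coefficient is negative unless
$a=j=i+1$. In that case it is~$0$, and the term is $\Q^{2^s-1}y_a$.
\item
If $j=i$, the coefficient is $\binom{2^s+2^i-1-2^a}{2^a}$, which mod~$2$ is the
binary digit of weight $2^a$ in $2^s+2^i-1-2^a$. This digit is $0$ for $a<i$.
For $a=i$ it is~$1$, and the term is again $\Q^{2^s-1}y_a$.
\end{itemize}
This proves~\eqref{eq:key}.

Now sum~\eqref{eq:key} over $0\leq i<m$. For $a=0$ we get
$\Q^{2^s-1}y_0=y_0^2$. For $0<a<m$ we get two equal terms, which cancel. Since
$m\geq\min(n,s)$, the only other possibility is $a=m=s$, where we get
$\Q^{2^s-1}1=0$.
\end{proof}

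As a first application we recover a formula of
Steinberger~\cite[theorem~III.2.2]{BMMS}.

\begin{cor}\label{cor:Steinberger}
In $\A_*$ we have $\Q^{2^s}\zeta_s=\zeta_{s+1}$ for $s\geq1$.
\end{cor}
\begin{proof}
Apply the lemma to the standard ladder of length~$s$ and compare with the
standard ladder of length~$s+1$. We find that every $\Sq^{2^a}_*$ kills
$\Q^{2^s}\zeta_s-\zeta_{s+1}$. So this element pairs trivially with all
products $\Sq^{2^a}\theta$, and these span $\A^*$ in positive degrees.
\end{proof}

\section{The Thom spectra in low degrees}\label{sec:Thom}

Let $r\in\{1,2,3\}$ and let $Y_r$ be the $(2^{r+1}-1)$-skeleton of
$B\O\langle2^r\rangle$. By definition, $Mj_r$ is the Thom spectrum of the
infinite loop map
\[
j_r\colon\Omega^\infty\Sigma^\infty Y_r\to B\O\langle2^r\rangle
\]
extending the inclusion. By (A3) and (A4), it is a connective \Einfty ring
spectrum whose homology is a connected polynomial algebra of finite type. Its
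Thom class $U$ is the composite of \Einfty morphisms
$Mj_r\to H\pi_0(Mj_r)\to H\F_2$. The homomorphism that $U$ induces in homology
must be~$\rho$. Hence $\rho$ commutes with Dyer-Lashof operations, and it is
dual to the map $\A^*\to H^*(Mj_r)$, $\theta\mapsto\theta U$.

\begin{lem}\label{lem:low}
The image of $\rho\colon H_*(Mj_r)\to\A_*$ lies in $C_r$, and
$\rho\colon H_*(Mj_r)\to C_r$ is bijective in degrees less than $2^{r+1}$.
\end{lem}
\begin{proof}
By (A3), $j_r$ is a homology isomorphism in these degrees. So by (A4) and (A5),
in this range $H^*(Mj_r)$ has the basis
\[
\Sq^kU=w_kU\qquad(k=2^{r+1}-2^i,\ 0\leq i\leq r+1).
\]
Thus $\theta\mapsto\theta U$ is surjective there, and $\rho$ is injective
there. Also $\Sq^{2^a}U=0$ for $a<r$, so the whole image of $\rho$ lies in
$C_r$ by~(A1). In degrees less than $2^{r+1}$ the algebra $C_r$ has the basis
$1,c_1,\ldots,c_{r+1}$, so the dimensions agree.
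\end{proof}

For $k=2^{r+1}-2^i$ with $0\leq i\leq r+1$, let $x_k$ be the non-zero element
of $H_k(Mj_r)$. By Lemma~\ref{lem:low}, $\rho$ identifies the sequence
$y_i=x_{2^{r+1}-2^i}$ with the standard ladder of length $r+1$. So it has the
coaction~\eqref{eq:standard} with $s=r+1$, and is an $\infty$-ladder. The three
ladders obtained in this way are
\begin{equation}\label{eq:bottom}
(x_3,x_2,1),\qquad(x_7,x_6,x_4,1),\qquad(x_{15},x_{14},x_{12},x_8,1).
\end{equation}

\section{A little coalgebra}\label{sec:coalgebra}

In a connected polynomial algebra of finite type, any family of positive degree
elements that gives a basis of the indecomposables is a system of polynomial
generators: it generates, and a comparison of Poincar\'e series rules out
relations. This leads to the following way of recognising an extended comodule
algebra.

\begin{lem}\label{lem:criterion}
Let $r\geq1$, and let $R$ be a connected $\A_*$-comodule algebra of finite type
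which is polynomial on elements $X_s$ $(s\geq1)$ together with further
elements~$g_\lambda$. Put $I=(X_s:s\geq1)$, and let $\pi\colon R\to P=R/I$ be
the projection. Suppose that
\begin{enumerate}
\item[(i)] $I$ is an $\A(r-1)_*$-subcomodule;
\item[(ii)] $\psi X_s\equiv c_s\otimes1\pmod{\A_*\otimes I}$ for $s\leq r$;
\item[(iii)] $\rho(X_s)=\zeta_s$ for $s>r$.
\end{enumerate}
Then $\Phi=(\Id\otimes\pi)\psi$ is an isomorphism of $\A_*$-comodule algebras
$R\to\A_*\square_{\A(r-1)_*}P$.
\end{lem}
\begin{proof}
Write $\square$ for $\square_{\A(r-1)_*}$. By (i), $\pi$ is a homomorphism of
$\A(r-1)_*$-comodule algebras. Coassociativity then shows that
$\Phi\colon R\to\A_*\otimes P$ is a homomorphism of $\A_*$-comodule algebras
with image in $\A_*\square P$.

Modulo decomposables in the polynomial algebra $\A_*\otimes P$, we have
\[
\Phi(X_s)\equiv\zeta_s\otimes1\quad(s>r),
\qquad
\Phi(g_\lambda)\equiv\rho(g_\lambda)\otimes1+1\otimes\pi(g_\lambda).
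\]
So these elements, together with $\zeta_1\otimes1,\ldots,\zeta_r\otimes1$, are
polynomial generators of $\A_*\otimes P$. By (ii),
$\Phi(X_s)=(\zeta_s\otimes1)^{2^{r+1-s}}$ for $s\leq r$. The images of the
generators of $R$ are therefore algebraically independent, and $\Phi$ is
injective.

Filter $P$ by the subcomodules $P_{\leq d}$. The successive quotients $P_d$
have trivial coaction, so left exactness of $\square$ gives exact sequences
\[
0\to\A_*\square P_{\leq d-1}\to\A_*\square P_{\leq d}\to C_r\otimes P_d.
\]
Hence in each degree~$k$,
\[
\dim(\A_*\square P)_k\leq\dim(C_r\otimes P)_k=\dim R_k,
\]
where the equality holds because $|X_s|=|c_s|$ for all~$s$. So $\Phi$ is
bijective.
\end{proof}

\section{The homology of $Mj_r$}\label{sec:main}

Fix $r\in\{1,2,3\}$ and $m\in\{r,r+1\}$, and let $(y_0,\ldots,y_{r+1})$ be the
ladder in $H_*(Mj_r)$ displayed in~\eqref{eq:bottom}. Define
\begin{equation}\label{eq:X}
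X_s=
\begin{dcases}
y_{r+1-s}&\text{if $1\leq s\leq r+1$},\\
\sum_{0\leq i<m}\Q^{2^{r+1}+2^i-1}y_i&\text{if $s=r+2$},\\
\Q^{2^{s-1}}X_{s-1}&\text{if $s\geq r+3$},
\end{dcases}
\end{equation}
and put $I_r=(X_s:s\geq1)\lhd H_*(Mj_r)$. For $(r,m)=(1,2)$, $(2,2)$ and
$(3,3)$, the element $X_{r+2}$ is respectively
\[
\Q^4x_3+\Q^5x_2,\qquad
\Q^8x_7+\Q^9x_6,\qquad
\Q^{16}x_{15}+\Q^{17}x_{14}+\Q^{19}x_{12}.
\]
With these choices, $X_s$ and $I_r$ are exactly the $X_{r,s}$ and $I_r$
of~\cite[section~4]{Baker}.

\begin{thm}[Baker]\label{thm:main}
For $r=1,2,3$ the following hold.
\begin{enumerate}
\item[(a)]
The ideal $I_r$ is $\A(r-1)_*$-invariant.
\item[(b)]
We have $\rho(X_s)=c_s$ for all $s$, and the $X_s$ form part of a system of
polynomial generators of $H_*(Mj_r)$. In particular they form a regular
sequence.
\item[(c)]
The coaction induces an isomorphism of $\A_*$-comodule algebras
\[
\Phi\colon H_*(Mj_r)\xrightarrow{\;\cong\;}
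\A_*\square_{\A(r-1)_*}H_*(Mj_r)/I_r.
\]
\item[(d)]
The homomorphism $\rho\colon H_*(Mj_r)\to\A_*\square_{\A(r-1)_*}\F_2$ has a
section which is a homomorphism of $\A_*$-comodule algebras.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Start with $L_{r+1}=(X_{r+1},\ldots,X_1,1)$ and apply
Lemma~\ref{lem:ladder} repeatedly with $n=r$. This gives $r$-ladders $L_s$ of
every length $s>r$, where $L_{s+1}$ consists of $X_{s+1}$ followed by the
squares of the entries of~$L_s$. The last step of $L_s$ is the operation
$\Sq_*^{2^{s-1}}$, and $s-1\geq r$. So the entries of $L_s$ other than the
final~$1$ span a subspace stable under the $\Sq^{2^a}_*$ with $a<r$, that is,
an $\A(r-1)_*$-subcomodule. These subcomodules generate the ideal~$I_r$, which
is therefore invariant.

(b) For $s\leq r+1$ we saw in Section~\ref{sec:Thom} that $\rho(X_s)=c_s$. For
$i\geq1$ the element $\rho(y_i)=\zeta_{r+1-i}^{2^i}$ is a square, so it is
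killed by $\Q^p$ for odd~$p$. Hence $\rho(X_{s+1})=\Q^{2^s}\rho(X_s)$ for all
$s>r$, and Corollary~\ref{cor:Steinberger} gives $\rho(X_s)=\zeta_s$ for all
$s>r$.

It follows that each $X_s$ is indecomposable, since its image under the algebra
homomorphism $\rho\colon H_*(Mj_r)\to C_r$ is. The $X_s$ have distinct degrees,
so they extend to a basis of the indecomposables, and thus to a system of
polynomial generators.

(c) Apply Lemma~\ref{lem:criterion}. Conditions (i) and (iii) have just been
checked, and (ii) is read off from~\eqref{eq:standard}, because
$y_0,\ldots,y_r\in I_r$.

(d) Put $P=H_*(Mj_r)/I_r$. The unit $\F_2\to P$ induces a homomorphism of
$\A_*$-comodule algebras $C_r\to\A_*\square_{\A(r-1)_*}P$,
$c\mapsto c\otimes1$. Define $\sigma(c)=\Phi^{-1}(c\otimes1)$. Since
$\rho=(\Id\otimes\varepsilon)\Phi$, we have $\rho\sigma(c)=c$.
\end{proof}

\begin{rem}
In~\cite{Baker} the retraction is described as the homomorphism induced by an
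orientation $Mj_r\to E$, where $E=H\Z$, $k\O$ or $\tmf$ and $H_*(E)$ is
identified with $C_r\subseteq\A_*$. That homomorphism is a comodule map sending
$1$ to~$1$, so it equals~$\rho$. Thus (d) is the splitting stated there, for
any choice of orientation.
\end{rem}

\section{Further examples}\label{sec:further}

The proof of Theorem~\ref{thm:main} used only that $Mj_r$ is a connective
\Einfty ring spectrum, that its homology is connected and polynomial of finite
type, and that Lemma~\ref{lem:low} holds. The spectra $M\SO$, $M\Spin$ and
$M\String$ share these properties. So the same argument shows that their
homology algebras are extended, as was proved in~\cite{PenMSO,PenMO8}.

Taking $n=\infty$ in Lemma~\ref{lem:ladder} gives an explicit homomorphism out
of $C_r$, with no assumption on the algebra structure of the target.

\begin{prop}\label{prop:section}
Let $r\geq1$, and let $E$ be a connective \Einfty ring spectrum whose homology
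contains an $\infty$-ladder $(y_0,\ldots,y_{r+1})$. Define $X_s\in H_*(E)$
by~\eqref{eq:X} with $m=r+1$. Then $c_s\mapsto X_s$ defines a homomorphism of
$\A_*$-comodule algebras $C_r\to H_*(E)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:ladder}, this algebra homomorphism takes each standard ladder
of length greater than $r$ to an $\infty$-ladder. On the span of such a
standard ladder it therefore commutes with all $\Sq^{2^a}_*$, and hence with
the coaction. These spans generate~$C_r$.
\end{proof}

For $E=Mj_r$ this homomorphism is a section of $\rho$, by
Theorem~\ref{thm:main}(b). When $r=1$ it appears in~\cite[section~4.1]{Baker}.
When $r=2$ or $3$ it is obtained by adding one term to Baker's element
$X_{r,r+2}$:
\[
\zeta_4\mapsto\Q^8x_7+\Q^9x_6+\Q^{11}x_4,
\qquad
\zeta_5\mapsto\Q^{16}x_{15}+\Q^{17}x_{14}+\Q^{19}x_{12}+\Q^{23}x_8.
\]

\appendix
\section{Standard results on operations and Thom spectra}\label{sec:standard}

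Here are the results quoted in the proof of Theorem~\ref{thm:main}.

\medskip
\noindent
\textbf{(A1)} (\cite{Milnor}, \cite[chapter~15]{Margolis})
We have $\A_*=\F_2[\zeta_s:s\geq1]$, with $|\zeta_s|=2^s-1$ and
\[
\psi\zeta_s=\sum_{0\leq i\leq s}\zeta_i\otimes\zeta_{s-i}^{2^i}.
\]
The subalgebra $\A(r-1)^*\subseteq\A^*$ generated by the $\Sq^{2^a}$ with $a<r$
is a finite sub-Hopf algebra, and it contains $\Sq^k$ for $k<2^r$. Its dual is
$\A(r-1)_*$. The cotensor product $C_r$ is the annihilator of the left ideal
$\sum_{a<r}\A^*\Sq^{2^a}$, and it is polynomial on the elements~$c_s$.

\medskip
\noindent
\textbf{(A2)} (\cite[theorem~III.1.1]{BMMS})
The homology of an \Einfty ring spectrum has additive operations $\Q^p$ of
degree~$p$, natural for \Einfty morphisms. They satisfy the Cartan formula
$\Q^p(xy)=\sum_i\Q^ix\,\Q^{p-i}y$ and
\[
\Q^px=0\quad(p<|x|),\qquad\Q^{|x|}x=x^2,\qquad\Q^p1=0\quad(p>0).
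\]
For $p\geq q\geq0$ the Nishida relations read
\begin{equation}\label{eq:Nishida}
\Sq^q_*\Q^px=\sum_{0\leq2k\leq q}\binom{p-q}{q-2k}\Q^{p-q+k}\Sq^k_*x.
\end{equation}

\medskip
\noindent
\textbf{(A3)} (\cite{DL}, \cite[section~I.4]{CLM})
If $Y$ is a connected space with homology of finite type, then
$H_*(\Omega^\infty\Sigma^\infty Y)$ is a connected polynomial algebra of finite
type. If the reduced homology of $Y$ vanishes in degrees less than~$d$, then
$Y\to\Omega^\infty\Sigma^\infty Y$ is a homology isomorphism in degrees less
than~$2d$.

\medskip
\noindent
\textbf{(A4)} (\cite[chapter~IX]{LMS}, \cite[section~8]{MS})
The Thom spectrum $Mf$ of an infinite loop map $f\colon X\to B\O$ is a
connective \Einfty ring spectrum, and the Thom isomorphism
$H_*(Mf)\cong H_*(X)$ is an isomorphism of algebras. The Thom class satisfies
$\Sq^kU=w_kU$, where $w_k$ is the $k$-th Stiefel-Whitney class of~$f$.

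\medskip
\noindent
\textbf{(A5)} (\cite{Stong})
In positive degrees less than $4$, $8$ and $16$ respectively, the cohomology of
$B\O\langle2\rangle=B\SO$, $B\O\langle4\rangle=B\Spin$ and
$B\O\langle8\rangle=B\String$ has the basis
\[
\{w_2,w_3\},\qquad\{w_4,w_6,w_7\},\qquad\{w_8,w_{12},w_{14},w_{15}\}.
\]

\end{document}
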